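# A short proof of Haupt's theorem for strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Fils and, independently, Bainbridge, Johnson, Judge and Park determined the periods of abelian differentials with prescribed orders of zeros. We give a short elementary proof. Division with remainder puts every character of positive volume into one of two forms. Each form is then realized by one slit construction, valid for all genera and all admissible strata. We use no orbit-closure theorem and no period coordinates, and we do not assume Haupt's theorem.

## 1. The theorem and earlier proofs

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $H=H_1(S;\mathbb Z)$, with intersection form $x\cdot y$. A *character* is a homomorphism $\chi:H\to\mathbb C$, or equivalently $\pi_1(S)\to\mathbb C$. Put

$$A(x,y)=\operatorname{Im}\big(\overline{\chi(x)}\,\chi(y)\big),\qquad V=\sum_{j=0}^{g-1}A(a_j,b_j),$$

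where $a_0,b_0,\dots,a_{g-1},b_{g-1}$ is a symplectic basis of $H$. The *volume* $V$ is the cup product of $\operatorname{Re}\chi$ and $\operatorname{Im}\chi$, so it does not depend on the basis. If $\chi(H)$ is a lattice, put

$$\deg\chi=V/\operatorname{Area}(\mathbb C/\chi(H)).$$

Fix positive integers $n_1,\dots,n_k$ with sum $2g-2$. We say that $\chi$ is *realized in* $\mathcal H(n_1,\dots,n_k)$ if there are a complex structure on $S$ and a holomorphic 1-form $\omega$, with zeros of orders exactly $n_1,\dots,n_k$, such that $\chi(x)=\int_x\omega$ for all $x\in H$.

**Theorem** ([L1], [BJJP]). *A character $\chi$ is realized in $\mathcal H(n_1,\dots,n_k)$ if and only if*

1. *$V>0$, and*
2. *if $\chi(H)$ is a lattice, then $\deg\chi\ge 1+\max_r n_r$.*

### Earlier proofs

Haupt [H] proved the version in which the orders of the zeros are not prescribed. Kapovich [K] reproved it for $g\ge3$ by using Ratner's theorem to study orbit closures of $\mathrm{Sp}(2g,\mathbb Z)$. I know of three proofs of the theorem above.

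- Le Fils [L1] treats non-lattice characters for $g\ge3$ using the orbit-closure classification of [K] and [CDF]. He gives a separate reduction for lattice characters, separate lattice constructions for one zero and for several zeros, and a separate section for $g=2$.
- Bainbridge, Johnson, Judge and Park [BJJP] use Haupt's theorem, the classification of closures of isoperiodic leaves [CDF], McMullen's work in genus two, and a case-by-case construction of torus covers.
- Le Fils [L2] uses the orbit-closure classification and period coordinates to reduce to torus covers, again with a separate argument in genus two.

Winsor [W] recently proved the non-lattice orbit-closure classification for $g\ge3$ without Ratner's theorem, by Kronecker's theorem and a bootstrap in several stages. Substituting his argument makes [L1] elementary, but leaves all its other steps in place.

The papers [BJJP], [L2] and [CF] also treat connected components of strata, and the last two treat relative periods. We do not address these refinements.

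### What is new

The contribution is the proof. Its main idea is to make $A(x,y)>0$ nearly minimal among pairs with $x\cdot y=0$. This gives one reduction lemma (Lemma 1), which replaces the orbit-closure classification, the lattice reduction and the genus-two analysis. All that remains of genus two is the fact that a positive non-square discriminant is at least $5$. We then arrange the slits so that the orders of the zeros are the lengths of paths in a graph. No case distinction on the number or parity of the $n_r$ is needed.

The general plan of changing basis and then gluing is that of Haupt, Kapovich and Le Fils. The individual slit surgeries are classical, and versions of all of them appear in [L1]. The basis changes are standard, and their effect on the areas of handles is also exploited in [W]. The normal form for lattice characters that comes out of Lemma 1 is known ([K], [CDF], [L1]).

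## 2. Standard facts and necessity

We use the following textbook facts.

**(F1)** Nonzero holomorphic 1-forms correspond to translation surfaces. A zero of order $n$ is a cone point of angle $2\pi(n+1)$. On a connected surface of genus $h$ the orders add up to $2h-2$. The area equals the volume of the period character, by Riemann's bilinear relation. The group $\mathrm{GL}_2^+(\mathbb R)$ acts by postcomposing charts and preserves the cone angles. See [Z].

**(F2)** A primitive vector $a$ of a unimodular symplectic lattice is the first vector of a symplectic basis. (Choose $b$ with $a\cdot b=1$ and continue in $\langle a,b\rangle^\perp$.)

**(F3)** Every symplectic automorphism of $H$ is induced by an orientation-preserving diffeomorphism of $S$ [FM, Theorem 6.4].

**Necessity in the theorem.** If $\omega$ realizes $\chi$, then $V$ is its area, so $V>0$. If $\chi(H)$ is a lattice, integrating $\omega$ gives a holomorphic map $S\to\mathbb C/\chi(H)$. Comparing areas shows that this map has degree $\deg\chi$. Its local degree at a zero of order $n_r$ is $n_r+1$, which gives condition 2.

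Call two characters *equivalent* if they differ by a symplectic automorphism of $H$ and an element of $\mathrm{GL}_2^+(\mathbb R)$. Equivalence preserves the sign of $V$, the property of having lattice image, and the degree. By (F1) and (F3) it also preserves realizability in a given stratum. We may therefore change the symplectic basis freely, and we write

$$\chi=(\chi(a_0),\chi(b_0),\chi(a_1),\chi(b_1),\dots).$$

For $m\in\mathbb Z$ and $j\ne l$, each of the following substitutions gives a new symplectic basis:

$$b_l\mapsto b_l+ma_l,$$
$$(a_j,b_l)\mapsto(a_j+ma_l,\ b_l-mb_j),$$
$$(b_j,b_l)\mapsto(b_j+ma_l,\ b_l+ma_j).$$

In words: *we may add any multiple of $a_l$ to any other basis vector, and the only further vector that changes is $b_l$.*

## 3. Reduction to two forms

**Lemma 1.** *Every character with $V>0$ is equivalent to one of the following.*

- **Type I:** *a character with $\chi(a_0)=1$, $\chi(a_1)=i$ and $V>2g-2$.*
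- **Type II:** *the character $\chi_d=(1,di,i,0,\dots,0)$, for an integer $1\le d\le 2g-2$.*

*Proof.* **Step 1: choosing $a_0$ and $a_1$.** There is a pair $x,y\in H$ with $x\cdot y=0$ and $A(x,y)\ne0$. To see this, number a symplectic basis so that $A(a_0,b_0)>0$. If $\chi(e)\neq0$ for $e=a_1$ or $e=b_1$, then $(a_0,e)$ or $(b_0,e)$ is such a pair. Otherwise $(a_0+a_1,\,b_0-b_1)$ is one. So we can define

$$\delta=\inf\{|A(x,y)| : x\cdot y=0,\ A(x,y)\ne0\}.$$

Choose $x,y$ with $x\cdot y=0$ and

$$0<A(x,y)<\begin{cases}V/(2g-2)&\text{if }\delta=0,\\ 2\delta&\text{if }\delta>0.\end{cases}$$

Apply (F2) in $H$, and then in $\langle a_0,b_0\rangle^\perp$. This gives a new symplectic basis with $x=\lambda a_0$ and $y=\mu a_0+\nu a_1$, where $\lambda,\mu,\nu\in\mathbb Z$ and $\lambda,\nu\ge1$. Hence $0<A(a_0,a_1)\le A(x,y)$.

Now use $\mathrm{GL}_2^+(\mathbb R)$ to make $\chi(a_0)=1$ and $\chi(a_1)=i$. This rescales $A$, $V$ and $\delta$ by a common factor and makes $A(a_0,a_1)=1$. If $\delta=0$, then $V>2g-2$ and $\chi$ has Type I. Otherwise $\delta>1/2$, which we assume from now on.

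**Step 2: division with remainder.** For all $x,y,z\in H$,

$$x\cdot y=x\cdot z=0\ \text{ and }\ A(x,y)=\pm1\quad\Longrightarrow\quad A(x,z)\in\mathbb Z.\tag{$*$}$$

Indeed, otherwise some integer $m$ would give $0<|A(x,z+my)|\le1/2<\delta$.

Apply $(*)$ with $(x,y)=(a_0,a_1)$ and with $(x,y)=(a_1,a_0)$. In every symplectic basis with the given $a_0$ and $a_1$, the basis vectors $e$ then satisfy

$$\operatorname{Im}\chi(e)\in\mathbb Z\quad(e\ne b_0),\qquad \operatorname{Re}\chi(e)\in\mathbb Z\quad(e\neq b_1).$$

So, by adding multiples of $a_0$ and $a_1$, we can make $\chi(a_j)=\chi(b_j)=0$ for all $j\ge2$. After that, add a multiple of $a_0$ to $b_0$ and a multiple of $a_1$ to $b_1$ to reach

$$\chi=(1,it,i,s,0,\dots,0),\qquad s,t\in\mathbb R,\qquad V=t-s.$$

**Step 3: the two remaining parameters.** By $(*)$ with $y=a_1$, the numbers in the last column below are integers.

| $x$ | $z$ | $A(x,z)$ |
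|---|---|---|
| $a_0+a_1$ | $b_0-b_1$ | $s+t$ |
| $a_0+b_0$ | $b_1$ | $-st$ |
| $a_0+a_2$ (if $g\ge3$) | $b_0-b_2$ | $t$ |

Suppose $t\in\mathbb Z$. Then $s\in\mathbb Z$, and the substitution $(b_1,b_0)\mapsto(b_1-sa_0,\ b_0-sa_1)$ gives $\chi=(1,Vi,i,0,\dots,0)$ with $V$ a positive integer. This has Type I if $V>2g-2$ and Type II otherwise.

Suppose $t\notin\mathbb Z$. Then $g=2$. Moreover $t$ is irrational, being a non-integer root of the monic integer polynomial $X^2-(s+t)X+st$. So the discriminant $V^2=(s+t)^2-4st$ is a positive non-square integer congruent to $0$ or $1$ modulo $4$. Hence $V\ge\sqrt5>2=2g-2$, and $\chi$ has Type I. ∎

If a Type I character has lattice image, that image contains $\mathbb Z[i]$, so its degree is at least $V>2g-2$. Since $\deg\chi_d=d$, Lemma 1 has the following consequence.

**Corollary 2.** *A character with lattice image and degree $d$, where $0<d\le2g-2$, is equivalent to $\chi_d$.*

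## 4. Slits and cone angles

Let $T$ be a finite disjoint union of flat tori. For $1\le j\le g-1$, let $\sigma_j$ and $\tau_j$ be oriented straight segments in $T$ with the same nonzero displacement vector. We call them *slits*. Say that $\sigma_j$ runs from $p_{2j-1}$ to $p_{2j}$, and that $\tau_j$ runs from $q_{2j-1}$ to $q_{2j}$.

We require the interiors of the slits to be embedded, pairwise disjoint, and free of endpoints. Endpoints may coincide, including the two ends of one slit.

Cut along all the slits. For each $j$, glue the left bank of $\sigma_j$ to the right bank of $\tau_j$, and the right bank of $\sigma_j$ to the left bank of $\tau_j$, by translations. The result is a closed translation surface $X$ with the same area as $T$.

Let $G$ be the graph whose vertices are the endpoints of the slits, regarded as points of $T$, with one edge $p_mq_m$ for each $m=1,\dots,2g-2$.

**Lemma 3.** *Suppose that $G$ is a disjoint union of $k$ simple paths with $n_1,\dots,n_k$ edges, and that $X$ is connected. Then $X$ has genus $g$ and lies in $\mathcal H(n_1,\dots,n_k)$.*

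*Proof.* Cone points can arise only from vertices of $G$. Take small disjoint discs of equal radius around the vertices. Each is a cone of angle $2\pi$. On these discs, the surgery consists of one operation for each edge $p_mq_m$: cut along a radius at $p_m$ and the parallel radius at $q_m$, and reglue crosswise.

Perform these operations one at a time. Since $G$ has no cycle, each operation cuts open two different cones and joins them into one cone, whose angle is the sum of their angles. A path with $n_r$ edges has $n_r+1$ vertices, so it yields one point of angle $2\pi(n_r+1)$. The genus is $g$ because $\sum n_r=2g-2$. ∎

## 5. Sufficiency

Let $\chi$ satisfy conditions 1 and 2. By Lemma 1 we may assume that it has Type I or Type II.

### Type I

**The tori.** Write $u_j=\chi(a_j)$ and $v_j=\chi(b_j)$, so that $u_0=1$ and $u_1=i$. By adding multiples of $a_1$ to $a_2,\dots,a_{g-1}$, arrange that

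$$0<\operatorname{Im}u_j\le1\qquad(j\ge1).$$

For $j\ge1$, adding $a_0$ to $b_j$ changes $A(a_j,b_j)$ by $-\operatorname{Im}u_j$, and the only other basis vector that changes is $b_0$. So we can also arrange that

$$0<A(a_j,b_j)\le1\qquad(j\ge1).$$

It follows that

$$\operatorname{Im}v_0=A(a_0,b_0)\ \ge\ V-(g-1)\ >\ g-1\ \ge\ \sum_{j\ge1}\operatorname{Im}u_j.\tag{1}$$

Thus, for every $j\ge0$, the quotient $T_j=\mathbb C/(\mathbb Zu_j+\mathbb Zv_j)$ is a torus with positively oriented basis $(u_j,v_j)$. Let $T$ be the disjoint union of these tori.

**The slits.** Fix a small $\varepsilon\in(0,1)$. For $1\le m\le 2g-3$, put $\varepsilon_m=\varepsilon$ if $m$ is one of the partial sums $n_1+\dots+n_r$, and put $\varepsilon_m=0$ otherwise. Define $p_1,\dots,p_{2g-2}\in\mathbb C$ by

$$p_1=0,\qquad p_{2j}=p_{2j-1}+(1-\varepsilon_{2j-1})u_j,\qquad p_{2j+1}=p_{2j}+i\varepsilon_{2j}.$$

The imaginary part increases strictly along the broken line $L$ through these points. By (1), its total increase is less than $\operatorname{Im}v_0$ when $\varepsilon$ is small. Since $u_0$ is real, $L$ embeds in $T_0$ as an arc.

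Let $\sigma_j$ be the segment $[p_{2j-1},p_{2j}]$ in $T_0$, and let $\tau_j$ be the image of $[0,(1-\varepsilon_{2j-1})u_j]$ in $T_j$. The only coincidences among the endpoints are

$$q_{2j-1}=q_{2j}\ \text{ when }\varepsilon_{2j-1}=0,\qquad p_{2j}=p_{2j+1}\ \text{ when }\varepsilon_{2j}=0.$$

So the edges of $G$, taken in order, form a chain that is broken exactly at the partial sums. That is, $G$ consists of disjoint simple paths with $n_1,\dots,n_k$ edges.

Each torus remains connected after cutting, and each $T_j$ with $j\ge1$ is glued to $T_0$. So $X$ is connected, and $X\in\mathcal H(n_1,\dots,n_k)$ by Lemma 3.

**The periods.** Let $D\subset T_0$ be a disc neighbourhood of the arc $L$. Choose closed curves $\alpha_0,\beta_0$ in $T_0\setminus D$ with periods $u_0,v_0$. For $j\ge1$, let $\alpha_j$ be a closed geodesic of $T_j$ that has period $u_j$ and misses $\tau_j$.

The closed geodesic of $T_j$ with period $v_j$ through the midpoint of $\tau_j$ meets $\tau_j$ only there, crossing from right to left. In $D$, draw disjoint nested loops $\gamma_1,\dots,\gamma_{g-1}$ around the end $p_1$ of $L$, such that $\gamma_j$ meets $L$ only at the midpoint of $\sigma_j$, crossing from right to left. The surgery joins the geodesic and $\gamma_j$ into one closed curve $\beta_j$ on $X$. Its period is $v_j$, because $\gamma_j$ is contractible in $T_0$.

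Among the curves $\alpha_j,\beta_j$, those with different indices are disjoint, and $\alpha_j\cdot\beta_j=1$. Since $X$ has genus $g$, they form a symplectic basis of $H_1(X;\mathbb Z)$. Their periods are $u_j,v_j$, so $X$ realizes $\chi$ by (F3).

### Type II

Here $\chi=\chi_d$ with $d\le2g-2$, and condition 2 says that $n_r\le d-1$ for all $r$. By Corollary 2, it suffices to find a surface in $\mathcal H(n_1,\dots,n_k)$ with area $d$ and period group $\mathbb Z[i]$.

**The slits.** Let $T=\mathbb C/(\mathbb Z+di\mathbb Z)$ and choose $0<c_1<\dots<c_k<1$. Form $k$ columns of points, the $r$-th being

$$c_r,\quad c_r+i,\quad\dots,\quad c_r+(n_r-1)i.$$

List these points as $p_1,\dots,p_{2g-2}$, taking the columns from left to right and each column from bottom to top. Put

$$q_m=p_m+i,\qquad\sigma_j=[p_{2j-1},p_{2j}],\qquad\tau_j=\sigma_j+i.$$

All these segments lie in $[c_1,c_k]\times[0,d-1]$, which embeds in $T$.

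If $p_{2j-1}$ and $p_{2j}$ lie in the same column, then $\sigma_j$ and $\tau_j$ are the vertical unit segments $[p_{2j-1},q_{2j-1}]$ and $[p_{2j},q_{2j}]$. Otherwise they are disjoint parallel segments crossing the strip between two consecutive columns, and no other slit enters that open strip. So the slits meet the requirements of Section 4.

The graph $G$ consists of the $k$ disjoint simple paths $c_r,\ c_r+i,\ \dots,\ c_r+n_ri$, and the $r$-th has $n_r$ edges.

**Connectedness.** The gluings are translations by $\pm i$. So $z\bmod\mathbb Z[i]$ defines a holomorphic map $f:X\to\mathbb C/\mathbb Z[i]$, and the 1-form of $X$ is $f^*dz$. The map $f$ is nonconstant, hence surjective, on each component of $X$. The preimage of the circle $\operatorname{Re}z=0$ is the single circle $\operatorname{Re}z=0$ of $T$, which no slit touches. Every component meets this circle, so $X$ is connected. By Lemma 3, $X\in\mathcal H(n_1,\dots,n_k)$.

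**The periods.** The surface $X$ has area $d$, and the periods of $f^*dz$ lie in $\mathbb Z[i]$. The horizontal circle at height $d-\tfrac12$ misses the slits and has period $1$. The segment $[p_1,q_1]$, or either of its banks if it is a slit, closes up in $X$ and has period $i$. So the period group is exactly $\mathbb Z[i]$.

This completes the proof of the theorem. ∎

## 6. A reformulation

The proof shows that the two conditions of the theorem can be merged into one, with no mention of lattices.

**Corollary 4.** *A character is realized in $\mathcal H(n_1,\dots,n_k)$ if and only if there are $x,y\in H$ with*

$$x\cdot y=0\qquad\text{and}\qquad0<A(x,y)<\frac{V}{\max_r n_r}.$$

*Proof.* The condition is invariant under equivalence. If $\chi$ is realized, put it in one of the forms of Lemma 1 and take $(x,y)=(a_0,a_1)$. Then $A(x,y)=1$, and $V>\max_r n_r$ in both types.

Conversely, the condition gives $V>0$. If $\chi(H)$ is a lattice, every value of $A$ is an integer multiple of its covolume. Hence $\deg\chi$ is an integer with $\deg\chi\ge V/A(x,y)>\max_r n_r$, and the theorem applies. ∎
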